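\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\begin{document}
\title{Subdivisions and minors in Euclid--Mullin graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The graph $G_n$ records every way of running Euclid's construction of
primes from the seed $n$. Booker and Irvine showed that $G_1$ is not a
tree. We prove that, given any finite graph, $G_n$ contains a subdivision
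of it for almost all integers $n$ and almost all primes $n$. We also show
that a finite directed graph is a butterfly minor of almost every $G_n$
if and only if it is acyclic.
\end{abstract}
\maketitle

\section{Introduction}
Euclid's construction passes from a positive integer $N$ to $Np$, where
$p$ is a prime factor of $N+1$. Starting from $1$ and always taking the
least, or always the greatest, such $p$ gives the two sequences of Mullin
\cite{mullin}. The first is conjectured to contain all primes
\cite{shanks}, while the second misses infinitely many
\cite{booker,pt}; see \cite{bs} for a recent generalization.

Booker and Irvine \cite{bi} studied all choices of $p$ at once. For
$n\in\Z_{>0}$, let $G_n$ be the smallest directed graph that contains the
node $n$ and, with each node $N$, the edge $(N,Np)$ for every prime
$p\mid N+1$. Thus $G_N\subseteq G_n$ whenever $N$ is a node of $G_n$.
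A \emph{loop} is a pair of distinct directed paths that have the same
endpoints and are otherwise disjoint.

The main theorem of \cite{bi}, proved by a computer search, is that $G_1$
is not a tree. The same paper shows that $G_n$ has a loop for a positive
proportion of the $n$ in any arithmetic progression
\cite[Remark~2.16]{bi}. It also reports some progressions on which $G_n$
is not planar. All of those have modulus divisible by $6$, and it is left
open in \cite[\S4]{bi} whether this is necessary. We are not aware of any
later progress on these questions.

Here we replace the positive proportion by density $1$, and the loop by
an arbitrary graph. Recall that a \emph{subdivision} of a graph is
obtained by replacing its edges with internally disjoint paths.

\begin{theorem}\label{thm:main}
Let $H$ be a finite graph. There is a constant $C=C(H)$ such that, for
$X\ge20$ and all but
\begin{equation}\label{eqn:exceptions}
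O_H\!\left(\frac{X(\log\log X)^C}{(\log X)^2}\right)
\end{equation}
positive integers $n\le X$, the undirected graph underlying $G_n$
contains a subdivision of $H$. In particular, $G_n$ is not a tree, and is
not even planar, for almost all integers $n$ and almost all primes $n$.
\end{theorem}

The last assertion follows on taking $H=K_5$, since
\eqref{eqn:exceptions} is $o(X/\log X)$.

One can also keep track of directions. A \emph{butterfly minor}
\cite{jrst} of a directed graph is obtained from a subgraph by repeatedly
contracting an edge that is the only one leaving its tail or the only one
entering its head. Such a contraction cannot create a directed cycle, so
every butterfly minor of $G_n$ is acyclic. There is no other restriction.

\begin{theorem}\label{thm:directed}
Let $H$ be a finite acyclic directed graph, possibly with parallel edges.
Then for all $n\le X$ outside a set of size \eqref{eqn:exceptions}, with
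a suitable $C=C(H)$:
\begin{enumerate}
\item $H$ is a butterfly minor of $G_n$;
\item if all in-degrees of $H$ are at most $2$, or all out-degrees are at
most $2$, then $G_n$ contains a subdivision of $H$ by directed paths.
\end{enumerate}
\end{theorem}

For instance, for each fixed $r$, almost every $G_n$ has $r$ disjoint
loops. Both theorems rest on the following construction. Its case
$H=K_5$, $q=6$ answers the question from \cite{bi} mentioned above. As
usual, $\omega(q)$ counts the distinct prime factors of $q$.

\begin{theorem}\label{thm:progression}
Let $H$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:directed}.
There is a constant $C=C(H)$ with the following property. For every
$q\in\Z_{>0}$ there are a squarefree $m\le(2+\omega(q))^C$ with $(m,q)=1$
and an integer $a$ with $(a,m)=1$ such that $G_n$ contains $H$, in the
sense of the respective theorem, for every positive $n\equiv a\pmod m$.
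\end{theorem}

We prove Theorem~\ref{thm:progression} in \S\ref{sec:patterns} and deduce
the other two theorems in \S\ref{sec:classes}. Note that the exceptional
sets depend on $H$ and might contain $1$. In particular, we do not prove
the conjecture of \cite{bi} that $G_1$ has infinitely many loops. A
conditional result for $G_1$ is given in \S\ref{sec:questions}.

\section{Patterns of edges}\label{sec:patterns}
Three ideas in this section come from \cite[\S2]{bi}: describing paths by
congruences, grouping the edge primes into squarefree blocks, and taking
polynomial values as the blocks. The new ingredient is a family of loops
in which one side begins with a prescribed path, while all remaining
edges avoid a prescribed set of primes. This allows us to build up a
graph one loop at a time.

\begin{definition}\label{def:pattern}
Let $m$ be a squarefree positive integer. A \emph{pattern} of
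\emph{modulus} $m$ is a non-empty directed graph whose nodes are positive
divisors of $m$, such that:
\begin{enumerate}
\item every edge has the form $(d,dp)$ for a prime $p$, called its
\emph{label};
\item every node lies on a directed path from $1$ to $m$;
\item if $(d,dp)$ and $(d',d'p)$ are edges, then $d\equiv d'\pmod p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:embed}
Let $\Gamma$ be a pattern of modulus $m$.
\begin{enumerate}
\item There is an integer $a$ co-prime to $m$ such that $d\mapsto dn$
embeds $\Gamma$ in $G_n$ for every positive $n\equiv a\pmod m$.
\item Reversing all edges and replacing each node $d$ by $m/d$ gives
another pattern of modulus $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue as in \cite[Lemmas 2.2 and 2.9]{bi}. If $(d,dp)$ is an edge then
$p\nmid d$, and the class of $d$ modulo $p$ depends only on $p$. By the
Chinese remainder theorem there is an $a$ with $da\equiv-1\pmod p$ for
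every edge. Since every node can be reached from $1$, this gives (1).
For (2), note that $m/(dp)\equiv(m/p)d^{-1}\pmod p$ also depends only
on~$p$.
\end{proof}

\subsection{A family with seven blocks}
\begin{lemma}\label{lem:identity}
Given $c_1,c_2,c_3\in\Z$, put $(e_1,e_2,e_3)=(c_2c_3,c_1c_3,c_1c_2)$ and
$$
P=1+c_1c_2c_3,\quad U_j=1+c_jP,\quad V_j=P^2+e_j,\quad
W=\prod_{j=1}^3U_jV_j.
$$
Then
\begin{equation}\label{eqn:identity}
V_j\equiv P\pmod{U_j},\qquad PU_j\equiv1\pmod{V_j},\qquad
W\equiv1\pmod P.
\end{equation}
\end{lemma}
\begin{proof}
Since $P-1=c_je_j$, we have $V_j-P=e_jU_j$ and $PU_j-1=c_jV_j$. Moreover,
$W\equiv e_1e_2e_3=(P-1)^2\equiv1\pmod P$.
\end{proof}

\begin{remark}
The first two congruences say that $(P,U_j,V_j)$ satisfies two of the
three conditions for a multiple triple in \cite[\S2.1]{bi}. The remaining
condition, $U_jV_j\equiv1\pmod P$, generally fails, but its product over
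$j$ holds. The gain is that $P$ is linear in each parameter, and that no
prime is forced to divide $PW$.
\end{remark}

From now on we take $(c_1,c_2,c_3)=(2310,4620,x)$, so that $P$, $U_j$,
$V_j$ and $W$ lie in $\Z[x]$. Here $2310=2\cdot3\cdot5\cdot7\cdot11$. To
find squarefree values we follow Estermann \cite{estermann}, whose method
uses the following standard estimate.

\begin{lemma}\label{lem:pell}
Fix a non-zero integer $\Delta$. Uniformly for $D\in\Z_{>0}$ and $Y\ge2$,
the equation $u^2-Dv^2=\Delta$ has $O_\Delta(\log Y)$ integer solutions
with $|u|\le Y$.
\end{lemma}
\begin{proof}
If $D$ is a square, each solution comes from a factorization of $\Delta$.
Otherwise $\xi=u+v\sqrt D$ generates one of the $O_\Delta(1)$ ideals of
norm $|\Delta|$ in the ring of integers of $\Q(\sqrt D)$, and
$Y^{-1}\ll_\Delta|\xi|\ll_\Delta Y$. Two generators of the same ideal
differ by a unit, and the fundamental unit is at least $(1+\sqrt5)/2$.
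\end{proof}

\begin{lemma}\label{lem:squarefree}
There is an absolute constant $\kappa$ with the following property. Let
$A,N\in\Z_{>0}$, with $A$ squarefree and co-prime to $2310$. Then there
is an $x\in\Z_{>0}$ such that $A\mid P(x)$, $P(x)>A$, and $P(x)W(x)/A$ is
squarefree, co-prime to $N$, and at most $(1+A+\omega(N))^\kappa$.
\end{lemma}
\begin{proof}
All implied constants in this proof are absolute. The polynomial $f=PW$
has degree $11$. Written in terms of $P$, its seven factors are constant
multiples of
$$
P,\quad 1+c_1P,\quad 1+c_2P,\quad P^2-P+c_1c_2,\quad
c_1P^2+P-1,\quad c_2P^2+P-1,\quad P^2+c_1c_2.
$$
No two of these are proportional. They are irreducible over $\Q$, since
two of the quadratics have negative discriminant and the other two have
the non-square discriminants $9241$ and $18481$. Hence $f$ has no
repeated root. Further, $f(0)\equiv1\pmod{2310}$, and the leading
coefficient of $f$ has no prime factor above $11$. Thus $f$ has at most
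$\min(11,\ell-1)$ roots modulo each prime $\ell$.

Choose $x_0\in[0,A)$ with $A\mid P(x_0)$, and set
$g(t)=f(x_0+At)/A\in\Z[t]$. If $\ell\nmid A$ then $g$ and $f$ have equally
many roots modulo $\ell$. If $\ell\mid A$ then \eqref{eqn:identity} gives
$g(t)\equiv P(x_0)/A+c_1c_2t\pmod\ell$, and there is one root. So $g$
also has at most $\min(11,\ell-1)$ roots modulo every $\ell$. For any
polynomial with this property, the fundamental lemma of the sieve
\cite[Lemma~6.3]{ik} gives
\begin{equation}\label{eqn:fundamental}
\#\{1\le t\le T:g(t)\text{ has no prime factor}\le w\}
\gg\frac{T}{(\log w)^{11}}
\end{equation}
for all large $w$, where $T=w^s$ and $s\ge12$ is an absolute constant.

We take $w=w_0(A+\omega(N))^2$, where $w_0$ is a large absolute constant,
exceeding in particular every prime that divides the discriminant or
leading coefficient of $f$. Write $x=x_0+At\le2AT$. We discard three
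kinds of $t\le T$.
\begin{enumerate}
\item Those for which $g(t)$ is divisible by a prime factor $\ell>w$ of
$N$. There are $O(\omega(N)T/w)=O(T/\sqrt w)$ of these.
\item Those for which $\ell^2\mid g(t)$ for a prime
$\ell\in(w,T^{3/4}]$. The roots of $g$ modulo such a prime are simple,
so $g$ has at most $11$ roots modulo $\ell^2$. This removes
$O(T/w+T^{3/4})=O(T/w)$ values.
\item Those for which $\ell^2\mid g(t)$ for a prime $\ell>T^{3/4}$. Such
a prime divides only one of the seven factors of $f(x)$. The linear
factors are $O(AT)$, so this factor is quadratic, say
$\alpha x^2+\beta x+\gamma=k\ell^2$ with $1\le k\ll A^2T^{1/2}$. Then
$$
(2\alpha x+\beta)^2-4\alpha k\ell^2=\beta^2-4\alpha\gamma\ne0.
$$
Applying Lemma~\ref{lem:pell} for each $k$, we see that this removes
$O(A^2T^{1/2}\log T)=O(T/w)$ values.
\end{enumerate}
If $w_0$ is large enough, some $t$ counted in \eqref{eqn:fundamental}
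survives. For this $t$, the number $g(t)$ is squarefree and co-prime to
$N$. Finally, $g(t)\ll(AT)^{11}$ and $P(x)>x\ge A$.
\end{proof}

\subsection{Adding a loop}
\begin{proposition}\label{prop:loop}
Let $q$ be a positive multiple of $2310$, let $\Gamma$ be a pattern of
modulus $m$ co-prime to $q$, and let $u$ be a node of $\Gamma$. Then
there is a pattern $\Gamma'$ of modulus $m'$, with
$$
(m',q)=1\quad\mbox{and}\quad m<m'\le(1+m+\omega(q))^{2\kappa+1},
$$
that is obtained from $\Gamma$ by adding a directed path from $m$ to $m'$
(the \emph{upper path}) and a directed path from $u$ to $m'$ (the
\emph{lower path}). The interiors of these paths are non-empty, and are
disjoint from each other and from $\Gamma$.
\end{proposition}
\begin{proof}
Let $p_1,\ldots,p_r$ be the successive labels on a path from $u$ to $m$
in $\Gamma$, and put $A=p_1\cdots p_r=m/u$. (We allow $r=0$.) Choose $x$
by Lemma~\ref{lem:squarefree} with $N=mq$, and set
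$$
E=P/A,\qquad m'=mEW=uPW.
$$
Then $m'$ is squarefree and co-prime to $q$, and
$m'\le m(1+2m+\omega(q))^\kappa$, which implies the stated bound. Each of
$E$, $U_j$ and $V_j$ exceeds $1$.

Order the prime factors of $A$ as above, and fix any ordering of the
prime factors of each of $E$, $U_j$ and $V_j$. To traverse one of these
blocks means to multiply by its prime factors one at a time, in the
chosen order. The new paths traverse the blocks as follows:
\begin{align*}
\text{upper path, from }m=uA:&\qquad E,\ U_1,\ V_1,\ U_2,\ V_2,\ U_3,\ V_3;\\
\text{lower path, from }u:&\qquad V_1,\ U_1,\ V_2,\ U_2,\ V_3,\ U_3,\ A,\ E.
\end{align*}
Both end at $m'$, so (1) and (2) of Definition~\ref{def:pattern} hold.

Counting the old path from $u$ to $m$, each block is traversed exactly
twice. For (3), it therefore suffices that the two traversals start at
nodes that are congruent modulo the block. With
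$W_j=\prod_{i<j}U_iV_i$, the starting nodes are
$$
\begin{array}{c|c|c}
\text{block}&\text{old or upper path}&\text{lower path}\\ \hline
A&u&uW\\
E&uA&uWA\\
U_j&uW_jP&uW_jV_j\\
V_j&uW_jPU_j&uW_j
\end{array}
$$
and the required congruences follow from \eqref{eqn:identity}, since
$AE=P$.

Every interior node of the upper path is divisible by a prime factor of
$E$, and every interior node of the lower path by a prime factor of
$V_1$. Hence none of them lies in $\Gamma$. A node of the lower path that
is not co-prime to $E$ is divisible by $V_3$, whereas no interior node of
the upper path is. So the two interiors are disjoint.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:progression}}
Replacing $q$ by $2310q$ increases $\omega(q)$ by at most $5$, so we may
assume that $2310\mid q$.

Suppose first that $H$ is directed and acyclic, and list its vertices so
that every edge points forwards. Begin with the one-node pattern of
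modulus $1$. For each vertex $v$ in turn, we enlarge the pattern and
select a directed path $I_v$ of new nodes, whose last node we call $u_v$.

If $v$ has no incoming edge, apply Proposition~\ref{prop:loop} once, with
any $u$, and let $I_v$ consist of the single node $m'$. Otherwise, let
$v_1,\ldots,v_r$ be the tails of the edges entering $v$, listed with
multiplicity. Apply the proposition $r$ times, with
$u=u_{v_1},\ldots,u_{v_r}$, and let $m_1,\ldots,m_r$ be the successive
moduli. Let $I_v$ be the path from $m_1$ to $m_r$ formed by the last
$r-1$ upper paths. To the $i$th edge entering $v$ we assign the $i$th
lower path, which runs from $u_{v_i}$ to the node $m_i$ of $I_v$.

The proposition is applied $O_H(1)$ times, so the final pattern has
modulus co-prime to $q$ and at most $(2+\omega(q))^{C(H)}$. Consider its
subgraph formed by the paths $I_v$ and the assigned lower paths. The
$I_v$ and the interiors of the lower paths are pairwise disjoint. In this
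subgraph every node other than the $u_v$ has exactly one outgoing edge,
and contracting all of those edges leaves $H$. Thus $H$ is a butterfly
minor of the pattern.

If all in-degrees are at most $2$, the subgraph is itself a subdivision
of $H$. Indeed, $I_v$ is a single node when $r\le1$, and when $r=2$ it
merely continues the first lower path up to $u_v$. If all out-degrees are
at most $2$, we apply this to the reverse of $H$ and use
Lemma~\ref{lem:embed}(2).

Finally, if $H$ is undirected, place a new vertex in the middle of each
edge and direct both halves towards it. The resulting directed graph is
acyclic, has in-degrees at most $2$, and its subdivisions are
subdivisions of $H$. In every case, Lemma~\ref{lem:embed}(1) completes
the proof. \qed

\section{Nodes in residue classes}\label{sec:classes}
It remains to show that $G_n$ usually has a node in a progression
supplied by Theorem~\ref{thm:progression}. Throughout this section we
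write $L=\log\log X$.

\begin{proposition}\label{prop:classes}
Fix $C\ge1$. Let $X$ be sufficiently large, and let $m\le L^C$ be
co-prime to $6a$, where $a\in\Z$. Let $\EE$ be the set of positive
integers $n\le X$ such that $(n(n+1),m)=1$ and no node of $G_n$ is
congruent to $a$ modulo $m$. Then
$$
\#\EE\ll_C\frac{m^4L^7X}{(\log X)^2}.
$$
\end{proposition}

The plan is to follow a path from $n$ along edges labelled by small
primes. If we reach a node with no such edge, we start again from the
smallest child of $n$. Each of these dead ends saves nearly a factor of
$\log X$ in the count. On the other hand, a long path is unlikely to
avoid having a neighbour in the class of $a$.

Set
$$
K=2m+1,\quad z=(\log X)^{100},\quad y=X^{1/(KL^2)},\quad
\lambda=\log\frac{\log y}{\log z},
$$
and let $\LL$ be the set of primes in $(z,y]$. Then $y^K=X^{o(1)}$ and
\begin{equation}\label{eqn:lambda}
e^{-\lambda}=\frac{100KL^3}{\log X}.
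\end{equation}
Until the proposition is proved, implied constants depend at most on $C$.

\subsection{Two preliminary estimates}
The first is Brun's pure sieve. We include the proof because the
dimension grows with $X$.

\begin{lemma}\label{lem:brun}
Let $\QQ\subseteq\LL$. For each $\ell\in\QQ$, let $\nu(\ell)\le2K$
residue classes modulo $\ell$ be given, and put
$\Lambda=\sum_{\ell\in\QQ}\nu(\ell)/\ell$. Let $M\le X^{3/4}$ have no
prime factor in $\QQ$. Then any class modulo $M$ contains at most
$2XM^{-1}e^{-\Lambda}$ positive integers $n\le X$ that avoid all of the
given classes.
\end{lemma}
\begin{proof}
By Mertens' theorem, $\Lambda\le2KL$. Let $r$ be the least even integer
$\ge16KL$, and let $\sigma_j$ be the $j$th elementary symmetric function
of the numbers $\nu(\ell)/\ell$. By the Bonferroni inequalities, the
count is at most
$$
\frac XM\sum_{j=0}^r(-1)^j\sigma_j+(2Ky)^r
\le\frac XM\Biggl(\prod_{\ell\in\QQ}\Bigl(1-\frac{\nu(\ell)}\ell\Bigr)
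+\sigma_{r+1}\Biggr)+X^{o(1)}.
$$
The product is at most $e^{-\Lambda}$, and
$\sigma_{r+1}\le(e\Lambda/(r+1))^{r+1}\le e^{-r}=o(e^{-\Lambda})$. Since
$XM^{-1}e^{-\Lambda}\ge X^{1/4-o(1)}$, the lemma follows.
\end{proof}

For $F\in\Z[t]$, let $\rho_F(\ell)$ be the number of roots of $F+1$
modulo $\ell$, and for $\RR\subseteq\LL$ put
$\mu_F(\RR)=\sum_{\ell\in\RR}\rho_F(\ell)/\ell$. Let
$\LL_b=\{\ell\in\LL:\ell\equiv b\pmod m\}$.

\begin{definition}
We call $F$ \emph{regular} if $\mu_F(\LL_b)\ge(\lambda-1)/\varphi(m)$ for
every $b$ co-prime to $m$.
\end{definition}

\begin{lemma}\label{lem:regular}\hspace{1pt}
\begin{enumerate}
\item The polynomials $t(t+1)$ and $dt$, for integers $1\le d\le X$, are
regular.
\item If $z\le D\le X$, then $dt(t+1)$ is regular for all but
$O(D^{1/3})$ integers $d\in(D,2D]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $3m\le(\log z)^C$, the Siegel--Walfisz theorem and partial
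summation give
\begin{equation}\label{eqn:sw}
\sum_{\substack{\ell\in\LL\\ \ell\equiv b\ (\mathrm{mod}\ h)}}\frac1\ell
=\frac\lambda{\varphi(h)}+o\Bigl(\frac1m\Bigr)
\quad\mbox{for }h\in\{m,3m\}\mbox{ and }(b,h)=1.
\end{equation}
Omitting $O(\log X)$ primes changes the sum by $O(z^{-1}\log X)=o(1/m)$.
Now $dt+1$ has a root modulo every $\ell\nmid d$, and $t^2+t+1$ has two
roots modulo every $\ell\equiv1\pmod3$. As $3\nmid m$, this proves (1).

For (2), write $d^2-4d=\delta v^2$ with $\delta>1$ a fundamental
discriminant. Let $\chi_d$ be the associated primitive quadratic
character, whose conductor $\delta$ is at most $Q=4D^2$. Since
$(d-2)^2-\delta v^2=4$, Lemma~\ref{lem:pell} shows that each character
arises from $O(\log X)$ values of $d$.

If $\ell\in\LL$ does not divide $d(d-4)$, then $dt(t+1)+1$ has
$1+\chi_d(\ell)$ roots modulo $\ell$. Cover $(z,y]$ by at most $\log X$
intervals $(R,2R]$ with $R=2^jz$, $j\ge0$. If $dt(t+1)$ is not regular,
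then by \eqref{eqn:sw} there are $b$ and $R$ for which the sum
$$
S(\chi)=\sum_{\ell\in\LL_b\cap(R,2R]}\frac{\chi(\ell)}\ell
$$
satisfies $|S(\chi_d)|>(\log X)^{-2}$.

Fix $b$ and $R$. We count such characters by a high moment, a device
familiar from the study of $L(1,\chi)$ (cf.\ \cite{gs}). The large sieve
inequality \cite[Theorem~7.13]{ik} implies that
$$
\sum_\chi\Bigl|\sum_{n\le N}a_n\chi(n)\Bigr|^2
\le(Q^2+N)\sum_{n\le N}|a_n|^2,
$$
where $\chi$ runs over the primitive characters of conductor at most $Q$.
Let $k$ be the least integer with $R^k\ge Q^2$, so that
$k\le1+(\log Q)/(50L)$ and $2k\le\log X$. The coefficients of $S(\chi)^k$
are supported on $n\le(2R)^k$, and the sum of their squares is at most
$k!\bigl(\sum_{R<\ell\le2R}\ell^{-2}\bigr)^k\le(k/R)^k$. Hence
$$
\sum_\chi|S(\chi)|^{2k}\le2(2k)^k\le2(\log X)^k.
$$
The number of $\chi$ with $|S(\chi)|>(\log X)^{-2}$ is therefore at most
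$2(\log X)^{5k}\le2(\log X)^5Q^{1/10}$. There are at most $(\log X)^2$
pairs $(b,R)$, so the number of exceptional $d$ is
$O((\log X)^8D^{1/5})$. This is $O(D^{1/3})$, because
$\log X\le D^{1/100}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:classes}}
Let $n\in\EE$. If $n+1$ is composite, let $p$ be its least prime factor
and put $F^*(t)=pt$. If $n+1$ is prime, put $p=1$ and $F^*(t)=t(t+1)$. In
both cases $F^*(n)$ is a node of $G_n$, and
$$
p\le\sqrt{X+1},\qquad p\mid n+1,\qquad (p,m)=1.
$$

We define polynomials $F_i$ and symbols $\ell_i\in\LL\cup\{\infty\}$
recursively, starting from $F_1(t)=t$. Given $F_i$, let $\ell_i$ be the
least prime in $\LL\setminus\{p,\ell_1,\ldots,\ell_{i-1}\}$ that divides
$F_i(n)+1$, or $\infty$ if there is none. Stop if $i=K$, or if $\ell_i$
is the second occurrence of $\infty$. Otherwise put
$$
F_{i+1}=\begin{cases}
\ell_iF_i&\mbox{if }\ell_i<\infty,\\
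F^*&\mbox{if }\ell_i=\infty.
\end{cases}
$$
We call the resulting sequence $(\ell_1,\ldots,\ell_k)$ the
\emph{itinerary} of $n$. Each $F_i(n)$ is a node of $G_n$ co-prime to
$m$, and $F_i$ is determined by $p,\ell_1,\ldots,\ell_{i-1}$. The
polynomials $F_i+1$ are distinct and have coefficients at most $X$. They
are irreducible over $\Q$ and have constant term $1$, so their pairwise
resultants are non-zero integers of size $O(X^4)$.

\medskip
\emph{Itineraries with an irregular polynomial.}
By Lemma~\ref{lem:regular}(1), an irregular $F_i$ has the form $dt(t+1)$,
where $d$ is a product of $j$ distinct primes of $\LL$ and $1\le j\le K$.
Given $d$, there are $j!$ orders in which these primes can occur. For
each order, each prime divides a known quadratic polynomial in $n$. Thus
$n$ lies in one of at most
$$
j!\,2^j\le(2K)^j\le z^{j/100}\le d^{1/100}
$$
classes modulo $d$. Since $z<d\le X$, Lemma~\ref{lem:regular}(2) bounds
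the total number of these $n$ by
\begin{equation}\label{eqn:irregular}
\ll X\sum_{h\ge0}(2^hz)^{\frac13-\frac{99}{100}}\ll Xz^{-1/2}.
\end{equation}
From now on we consider only itineraries for which every $F_i$ is
regular.

\medskip
\emph{A single itinerary.}
Fix $p$, the class $c$ of $n$ modulo $m$, and an itinerary that occurs
with them. Abbreviate $\rho_{F_i}$ and $\mu_{F_i}$ to $\rho_i$ and
$\mu_i$, and put
$$
\TT_i=\{\ell\in\LL:\ell F_i(c)\equiv a\pmod m\},\qquad
\RR_i=\TT_i\cup\{\ell\in\LL:\ell\le\ell_i\}.
$$
Note that $\TT_i=\LL_b$ for some $b$ co-prime to $m$. No $\ell\in\TT_i$
divides $F_i(n)+1$, as otherwise $\ell F_i(n)$ would be a node congruent
to $a$. In particular, $\ell_i\notin\TT_i$.

Let $M=mp\prod_{\ell_i<\infty}\ell_i$, so that $M\le X^{3/4}$. Then $n$
lies in one of $\prod_{\ell_i<\infty}\rho_i(\ell_i)$ classes modulo $M$.
Let $\QQ$ be the set of primes in $\LL$ that divide neither $M$ nor any
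of the resultants above. By the minimality of $\ell_i$ and the previous
paragraph,
$$
\ell\nmid F_i(n)+1\quad\mbox{for all }\ell\in\QQ\cap\RR_i.
$$
For $\ell\in\QQ$, the classes excluded in this way by different $i$ are
disjoint. Moreover, $\LL\setminus\QQ$ has $O(K^2\log X)$ elements. So
Lemma~\ref{lem:brun} applies, with
$$
\Lambda=\sum_{i=1}^k\mu_i(\QQ\cap\RR_i)
=\sum_{i=1}^k\mu_i(\RR_i)+O\bigl(K^3z^{-1}\log X\bigr).
$$
The error term is $o(1)$. Hence the number of $n\in\EE$ with the given
$p$, $c$ and itinerary is
\begin{equation}\label{eqn:weights}
\ll\frac X{mp}\,w_1\cdots w_k,\quad\mbox{where}\quad
w_i=\begin{cases}
\rho_i(\ell_i)\ell_i^{-1}e^{-\mu_i(\RR_i)}&\mbox{if }\ell_i<\infty,\\
e^{-\mu_i(\LL)}&\mbox{if }\ell_i=\infty.
\end{cases}
\end{equation}

\medskip
\emph{Summing over itineraries.}
Keep $p$ and $c$ fixed, so that $w_i$ depends only on
$\ell_1,\ldots,\ell_i$. For any non-negative numbers $x_1,x_2,\ldots$ we
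have
$$
\sum_jx_je^{-(x_1+\cdots+x_j)}\le\int_0^\infty e^{-u}\,du=1.
$$
Fix $\ell_1,\ldots,\ell_{i-1}$, and apply this to the numbers
$\rho_i(\ell)/\ell$, with $\ell\in\LL\setminus\TT_i$ taken in increasing
order. Since $F_i$ is regular, we obtain
\begin{equation}\label{eqn:finite}
\sum_{\ell_i\in\LL\setminus\TT_i}w_i\le e^{-\mu_i(\TT_i)}
\le e^{-(\lambda-1)/\varphi(m)}\le1.
\end{equation}
Regularity also gives
\begin{equation}\label{eqn:infinite}
w_i\le e^{-(\lambda-1)}\le1\quad\mbox{if }\ell_i=\infty.
\end{equation}

There are at most $\binom K2+K+1\le K^2$ possibilities for the length $k$
together with the positions of $\infty$. Fix one of them, and sum
$w_1\cdots w_k$ over $\ell_k,\ell_{k-1},\ldots,\ell_1$ in that order,
using \eqref{eqn:finite} or \eqref{eqn:infinite} at each step. By the
stopping rule, either $\infty$ occurs twice or there are at least
$K-1\ge2\varphi(m)$ finite entries. In both cases the sum is at most
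$e^{-2(\lambda-1)}$.

Finally, we sum \eqref{eqn:weights} over the at most $m$ classes $c$ and
over $p$, using $\sum1/p\ll L$. Together with \eqref{eqn:irregular} and
\eqref{eqn:lambda}, this gives
$$
\#\EE\ll XLK^2e^{-2\lambda}+Xz^{-1/2}\ll\frac{m^4L^7X}{(\log X)^2},
$$
as required. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:directed}}
We may assume that $X$ is large. Since
$\sum_{n\le X+1}2^{\omega(n)}\ll X\log X$ and $5\log2>3$, all but
$O(X/(\log X)^2)$ integers $n\le X$ satisfy $\omega(n)\le5L$ and
$\omega(n+1)\le5L$. For such an $n$, apply Theorem~\ref{thm:progression}
with $q=6n(n+1)$. This gives an invertible class $a$ modulo $m$, with
$(m,6n(n+1))=1$ and $m\le L^{C_1}$, where $C_1$ depends only on $H$.

If $G_n$ has a node $N\equiv a\pmod m$, then the desired conclusion holds
for $G_N$, and hence for $G_n$. Otherwise $n$ belongs to the set $\EE$ of
Proposition~\ref{prop:classes} for one of at most $L^{2C_1}$ pairs
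$(a\bmod m,m)$. Summing over these pairs gives \eqref{eqn:exceptions}
with $C=6C_1+7$. \qed

\section{Related questions}\label{sec:questions}
We close with three questions that our results leave open.
\begin{itemize}
\item\emph{Do the conclusions hold for $G_1$?}
Theorem~\ref{thm:progression} reduces this to a question about a single
path. Consider an infinite directed path from the root of $G_1$, and let
$S$ be the set of its edge primes. Suppose that
$\#(S\cap[1,x])\le x^{o(1)}$ as $x\to\infty$, and that the nodes of the
path meet every invertible class modulo every squarefree $m$ having no
prime factor in $S$. (The second hypothesis is a form of the heuristic
applied to the right-most branch in \cite[\S2.4]{bi}.) Then $G_1$
satisfies the conclusions of Theorems \ref{thm:main} and
\ref{thm:directed} for every $H$; in particular, it is non-planar and has
infinitely many loops.

To see this, apply Theorem~\ref{thm:progression} with $q$ equal to the
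product of the primes in $S\cap[1,x]$. For large $x$ we get
$m\le(2+\omega(q))^C\le x$, so $m$ has no prime factor in $S$. Hence some
node of the path is congruent to $a$ modulo $m$. We cannot verify the two
hypotheses for any path.

\item\emph{Is there any $n$ for which $G_n$ is a tree?}
If there is none, then every $G_n$ has infinitely many loops, since it
contains $G_N$ for arbitrarily large $N$. However, $G_n$ is a single path
when the orbit of $n+1$ under $x\mapsto x^2-x+1$ consists entirely of
primes. Removing the exceptional set from Theorem~\ref{thm:main} would
therefore require ruling out every such orbit, and we know of no way to
do that.

\item\emph{Is the degree condition in Theorem~\ref{thm:directed}(2)
needed?}
The first case not covered asks for three internally disjoint directed
paths with common endpoints. Each of their edge primes must then occur
three times, whereas Proposition~\ref{prop:loop} uses each new prime only
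twice.
\end{itemize}

\end{document}
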